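\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{parskip}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}

\title{Dense Language Generation without Guessing the Language}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{language generation in the limit}, an adversary lists an unknown language from a countable collection, and a generator must eventually produce only new elements of that language. Kleinberg and Wei proved that a deterministic generator can also be the first to name half of the language, in the sense of lower density, and that one half is optimal. Cai, Li, Shen, Wang, and Zhang simplified the proof. Both proofs maintain a changing guess of the language and account for the losses caused by wrong guesses.

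We give a proof in which nothing is guessed. The generator replies to an example $x$ with the smallest unused integer that belongs to the same languages as $x$ among the first few in the collection. The density analysis is one pigeonhole argument, and it covers partial enumeration without change. A partition of the integers, fixed before the game, then recovers the other guarantees of Cai et al.: density $1-1/e$ against an oblivious adversary, and both optimal densities under several orders at once. We allow countably many orders, where they allow finitely many.
\end{abstract}

\section{Introduction}

A language model is expected to produce text that is valid, new, and varied. Kleinberg and Mullainathan \cite{KM24} formalized the first two demands as a game. An adversary picks a language $K$ from a known countable collection $\cL$ and reveals its elements one at a time. After each one, an algorithm names an element of its own. From some round on, the algorithm's elements must lie in $K$ and be new. Kleinberg and Mullainathan showed that this is possible for every countable $\cL$.

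Kleinberg and Wei \cite{KW25} formalized the third demand. Order the universe by importance, and ask what fraction of the first $n$ elements of $K$ the algorithm names before the adversary does. The limit inferior of this fraction is the algorithm's \emph{lower density}. Because the players alternate, a deterministic algorithm cannot guarantee more than $1/2$. Kleinberg and Wei first achieved $1/8$ \cite{KW25} and then $1/2$ \cite{KW26a}. The second paper also achieves $\alpha/2$ under \emph{partial enumeration}, where the adversary reveals only a subset of lower density $\alpha$ in $K$.

To our knowledge, the simplest previous proof of the $1/2$ theorem is the one by Cai, Li, Shen, Wang, and Zhang \cite{CLSWZ26}, which has been formalized in Lean \cite{LZ26}. They also showed that randomization raises the optimum to $1-1/e$ against an oblivious adversary, and that neither optimum drops when density is required under finitely many orders simultaneously.

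\subsection{Our Results}

We reprove these guarantees with new algorithms; see Table~\ref{tab:results}. No proof below relies on an outside theorem about language generation or online matching.

\begin{table}[t]
\centering
\caption{Lower-density guarantees and where they are proved.}
\label{tab:results}
\begin{tabular}{lcll}
\toprule
Setting & Density & Earlier proofs & This paper\\
\midrule
Deterministic & $1/2$ & \cite{KW26a,CLSWZ26} & Theorem~\ref{thm:main}\\
Deterministic, partial enumeration & $\alpha/2$ & \cite{KW26a,CLSWZ26} & Theorem~\ref{thm:main}\\
Randomized & $1-1/e$ & \cite{CLSWZ26} & Theorem~\ref{thm:rand}\\
Finitely many orders & $1/2$ and $1-1/e$ & \cite{CLSWZ26} & Theorem~\ref{thm:multi}\\
Countably many orders & $1/2$ and $1-1/e$ & --- & Theorem~\ref{thm:multi}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{A half-page proof of the $1/2$ theorem (Section~\ref{sec:mirror}).}
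Our main contribution is the \emph{mirror algorithm} and its analysis. The algorithm is a one-line rule whose only memory is the set of integers already used. It achieves $1/2$ under full enumeration and $\alpha/2$ under partial enumeration. Its error term is logarithmic, as in \cite{CLSWZ26}, and the additive constant does not depend on the enumeration.

\paragraph{One algorithm for the extensions (Sections~\ref{sec:rand} and~\ref{sec:multi}).}
The \emph{tiled mirror algorithm} achieves $1/2$ against every adversary and $1-1/e$ against every oblivious adversary, under each order in a given countable family. It replaces the three separate algorithms that \cite{CLSWZ26} use for the tight randomized and multi-order bounds. We also include short proofs that both constants are optimal (Fact~\ref{fact:upper} and Theorem~\ref{thm:upper}).

\subsection{Technical Overview}

\paragraph{The latest example suffices for validity.}
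Suppose that $y$ belongs to the same languages as $x$ among $L_1,\dots,L_i$. If $x$ is an example and $K$ is one of these languages, then $y\in K$, whichever one $K$ is. We let $i$ grow with $x$. Imitating the latest example is then safe for all but finitely many examples.

\paragraph{Each class costs at most one element.}
The first $i$ languages cut the integers into at most $2^i$ classes. The algorithm replies to $x$ with the smallest unused member of the class of $x$. If that reply exceeds $n$, the class has nothing left in $[n]$ for the adversary to win. So the adversary's lead in $[n]$ is at most the number of classes, plus a constant. We let $i$ grow so slowly that this number is negligible in every language of the collection.

\paragraph{Prefixes can be treated like languages.}
For the extensions, we also classify an integer by its membership in a few prefixes of the ordered languages. This cuts the integers into finite \emph{tiles} so that every prefix of length $n$ is, up to $o(n)$ elements, a union of $o(n)$ tiles. The algorithm plays a separate finite game on each tile and can afford to lose one element in each.

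\paragraph{Comparison with earlier work.}
The algorithm of \cite{KW26a} moves along a chain of intersections of consistent languages and reserves batches of outputs. The patient-scope algorithm of \cite{CLSWZ26} keeps a chain of critical languages, advances along it after exponentially long waits, and backtracks when its guess is refuted. Its analysis charges each refutation to an earlier waiting period. For partial enumeration, it is run on the closure of $\cL$ under finite intersections, with a separate validity proof. Our argument uses no consistent or critical languages, waiting, backtracking, or charging of refutations. Since we keep no guess, we have no analogue of the side result in these papers that the guess is accurate infinitely often. As in both papers, the algorithm has unrestricted access to $\cL$, and we make no claim about computability.

The closest precedent for our algorithm is the memoryless generator of Kleinberg, Mehrotra, Saberi, and Velegkas \cite{KMSV26}. On seeing $x$, it outputs the intersection of those among the first few languages that contain $x$. Its validity holds because finitely many languages have only finitely many finite intersections. Our Lemma~\ref{lem:valid} is a variant of that argument. They measure the density of the set output in a single round, and show that bounded memory gives no positive guarantee for general countable collections. Our observation is that the \emph{accumulated} replies have optimal density once the number of classes grows slowly and each reply is the smallest unused one. Replying in the region where the opponent has just played is the familiar pairing idea from positional games \cite{HJ63}. A loss of one element per region also appears in the pairing score of Kleinberg and Wei \cite{KW26b}, whose regions are the layers of a descending chain.

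For the extensions, we take from \cite{CLSWZ26} the idea of playing a finite game on each of many disjoint blocks, and of using the Ranking algorithm of Karp, Vazirani, and Vazirani \cite{KVV90} in that game. Their blocks are reserved during play and, for several orders, subdivided by low-crossing partitions. Our tiles are fixed in advance and are not subdivided.

\section{Preliminaries and Notation}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$ and $\mu_n(S)=|S\cap[n]|$. An \emph{order} is a permutation $\sigma$ of $\Z^+$, read as a sequence. For an infinite set $S$, the \emph{prefix} $S[n]_\sigma$ consists of the first $n$ elements of $S$ under $\sigma$. We drop the subscript for the natural order.

\paragraph{The game.}
A \emph{language} is an infinite subset of $\Z^+$. Both players know a collection $\cL=\{L_1,L_2,\dots\}$ of languages. The adversary secretly picks $K=L_{i^\star}$ and announces the elements of an infinite set $K'\subseteq K$, one per round and each exactly once. After each announcement, the algorithm replies with an integer. The standard model is \emph{full enumeration}, $K'=K$, and we assume it unless $K'$ is mentioned. The adversary may adapt to the replies. It is \emph{oblivious} if it fixes its whole sequence in advance.

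An integer is \emph{unused} at a given moment if neither player has named it yet. Let $A$ be the set of integers named first by the adversary, and $D$ the set named first by the algorithm. Then $K'\subseteq A\cup(D\cap K)$.

\begin{definition}[Validity]
An algorithm \emph{generates in the limit} if, in every play, all but finitely many of its replies are unused elements of $K$.
\end{definition}

\begin{definition}[Lower Density]
The \emph{lower density} of a set $S$ in $K$ under $\sigma$ is
\[
\liminf_{n\to\infty}\frac{|S\cap K[n]_\sigma|}{n}.
\]
For the natural order, which is the default, this equals $\liminf_n\mu_n(S\cap K)/\mu_n(K)$. The lower density of an algorithm is that of $D$. For a randomized algorithm, the numerator is replaced by its expectation.
\end{definition}

The following upper bound was observed in \cite{KW25}.

\begin{fact}\label{fact:upper}
For every algorithm and every $K$, some adaptive adversary holds the lower density to at most $1/2$.
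\end{fact}

\begin{proof}
In round $t$ the adversary announces the smallest unused element of $K$, unless $t$ is a perfect square. In that case it announces the smallest element of $K$ that it has not itself announced. This enumerates $K$. Let $P=K[n]$, and let $T$ be the number of rounds that begin with an unused element in $P$. In each of them the adversary announces an element of $P$, so $T\le n$. Also $|D\cap P|\le T$ and $|A\cap P|\ge T-\sqrt T$. Hence $2|D\cap P|\le |D\cap P|+|A\cap P|+\sqrt n=n+\sqrt n$.
\end{proof}

\section{The Mirror Algorithm}\label{sec:mirror}

For $i\ge0$, put two integers in the same \emph{$i$-class} if they belong to exactly the same languages among $L_1,\dots,L_i$. There are at most $2^i$ such classes, and they get finer as $i$ grows. Fix integers $1=\theta_0<\theta_1<\theta_2<\cdots$, with each $\theta_i$ large enough that
\begin{itemize}
\item[(a)] every finite $i$-class lies below $\theta_i$, and
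\item[(b)] each of $L_1,\dots,L_i$ has at least $2^{2^i}$ elements below $\theta_i$.
\end{itemize}
This is possible because there are finitely many $i$-classes and every language is infinite. Let $\ell(x)$ be the largest $i$ with $\theta_i\le x$, and let $C(x)$ be the $\ell(x)$-class containing $x$. By (a), $C(x)$ is infinite, so the following rule is well defined.

\begin{tcolorbox}[title=The mirror algorithm]
When the adversary announces $x$, reply with the smallest unused element of $C(x)$.
\end{tcolorbox}

\begin{lemma}[Validity]\label{lem:valid}
If $x\in K$ and $x\ge\theta_{i^\star}$, then $C(x)\subseteq K$. Hence the mirror algorithm generates in the limit, with fewer than $\theta_{i^\star}$ replies outside $K$.
\end{lemma}

\begin{proof}
Since $\ell(x)\ge i^\star$, every element of $C(x)$ agrees with $x$ on membership in $L_{i^\star}=K$. Every reply is unused, and the adversary announces fewer than $\theta_{i^\star}$ integers below $\theta_{i^\star}$.
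\end{proof}

\begin{theorem}[Lower Density]\label{thm:main}
Against every adversary, the mirror algorithm achieves lower density at least $1/2$ under full enumeration, and at least $\alpha/2$ if $K'$ has lower density $\alpha$ in $K$. More precisely, for every $n\ge\theta_{i^\star}$,
\[
2\mu_n(D\cap K)\ \ge\ \mu_n(K')-\log_2\mu_n(K)-\theta_{i^\star}.
\]
\end{theorem}

\begin{proof}
Consider the integers $x\in A$ with $\theta_{i^\star}\le x\le n$. Their replies are distinct and, by Lemma~\ref{lem:valid}, lie in $D\cap K$. So at most $\mu_n(D\cap K)$ of them receive a reply in $[n]$. Say that the others \emph{overflow}.

When $x$ overflows, $C(x)\cap[n]$ has no unused element. Since $\ell(x)\le\ell(n)$, the set $C(x)$ contains the $\ell(n)$-class of $x$, so no later element of $A\cap[n]$ comes from that class. Thus each $\ell(n)$-class contains at most one integer that overflows. There are at most $2^{\ell(n)}$ such classes, and $2^{\ell(n)}\le\log_2\mu_n(K)$ by (b), because $\ell(n)\ge i^\star$. Therefore
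\[
\mu_n(A)\ \le\ \theta_{i^\star}+\mu_n(D\cap K)+\log_2\mu_n(K).
\]
Combining this with $\mu_n(K')\le\mu_n(A)+\mu_n(D\cap K)$ gives the stated inequality. Divide by $2\mu_n(K)$ and let $n\to\infty$.
\end{proof}

This completes the proof of the main theorem.

\begin{remark}
Some papers let the adversary repeat examples. In that model, treat a repeated example as if it were the largest example so far. This maximum tends to infinity, so the algorithm still generates in the limit. The proof of Theorem~\ref{thm:main} concerns only first announcements and is unchanged.
\end{remark}

\begin{remark}
If $q$ replies are allowed per round, use the $q$ smallest unused elements of $C(x)$, and say that $x$ overflows if any of them exceeds $n$. The same count gives $\mu_n(A)\le\theta_{i^\star}+\mu_n(D\cap K)/q+\log_2\mu_n(K)$. This recovers the lower density $q/(q+1)$ noted in \cite{CLSWZ26}.
\end{remark}

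\section{Oblivious Adversaries and Randomized Algorithms}\label{sec:rand}

We now turn to the randomized results of \cite{CLSWZ26}.

\begin{theorem}[Randomized Lower Bound]\label{thm:rand}
For every $\cL$, some randomized algorithm generates in the limit and achieves lower density at least $1-1/e$ against every oblivious adversary.
\end{theorem}

\begin{theorem}[Randomized Upper Bound]\label{thm:upper}
For every randomized algorithm and every $K$, some fixed enumeration of $K$ holds the lower density to at most $1-1/e$.
\end{theorem}

Extra orders cost nothing in the proof of Theorem~\ref{thm:rand}, so we work with a nonempty finite or countable family $\Sigma$ of orders throughout.

\subsection{Tilings}

\begin{definition}[Tiling]
A \emph{tiling} for $\cL$ and $\Sigma$ is a partition of $\Z^+$ into finite sets, called \emph{tiles}, such that for every $L\in\cL$ and $\sigma\in\Sigma$:
\begin{itemize}
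\item[(T1)] only finitely many tiles meet both $L$ and its complement;
\item[(T2)] as $n\to\infty$, the prefix $L[n]_\sigma$ contains $o(n)$ tiles that together cover all but $o(n)$ of its elements.
\end{itemize}
The rate of convergence in (T2) may depend on $L$ and $\sigma$.
\end{definition}

For the single language $\Z^+$ and the natural order, the intervals $[j^2,(j+1)^2)$ form a tiling. Lemma~\ref{lem:tiling} shows that a tiling always exists. For now, fix one.

\subsection{The Tiled Mirror Algorithm}

\begin{tcolorbox}[title=The tiled mirror algorithm]
Give each integer $y$ an independent uniform \emph{priority} $\rho(y)\in[0,1]$, breaking ties by the natural order. When the adversary announces $x$:
\begin{itemize}
\item The \emph{candidates} are the elements of the tile of $x$ that the adversary has not yet announced and that have not yet been proposed. If there are any, \emph{propose} the candidate of least priority.
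\item If there is a proposal and it is unused, reply with it. Otherwise, reply with the smallest unused element of $C(x)$.
\end{itemize}
\end{tcolorbox}

Every proposal belongs to $D$: the adversary has not announced it, and the algorithm either names it now or has named it before. We count proposals rather than replies because the proposals in a tile depend only on the announcements and priorities in that tile.

\begin{lemma}[Validity]\label{lem:tiledvalid}
For every choice of priorities, the tiled mirror algorithm generates in the limit.
\end{lemma}

\begin{proof}
The reply to $x$ is unused and lies in the tile of $x$ or in $C(x)$. By (T1) and Lemma~\ref{lem:valid}, both sets are contained in $K$ for all but finitely many $x\in K$.
\end{proof}

The next lemma is the standard analysis of greedy matching and of Ranking. The proof of its second part is due to Devanur, Jain, and Kleinberg \cite{DJK13}; see also \cite{EFFS21}. We include it to keep the paper self-contained.

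\begin{lemma}[One Tile]\label{lem:tile}
Let $Q$ be a tile and let $s=|Q\cap K'|$.
\begin{itemize}
\item[(i)] For every choice of priorities and every adversary, $|D\cap Q|\ge\frac12(s-1)$.
\item[(ii)] For every oblivious adversary, $\E|D\cap Q|\ge(1-1/e)(s-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_s$ be the adversary's announcements in $Q$, in order. Call the round of $y_r$ \emph{step $r$}.

(i) For each $r<s$, either step $r$ makes a proposal or $y_{r+1}$ has already been proposed. Each proposal accounts for at most two values of $r$, one through its step and one through its element.

(ii) When a step proposes $z$, pay $e^{\rho(z)-1}$ to $z$ and $1-e^{\rho(z)-1}$ to the step. The total payment is the number of proposals. It suffices to show, for each $r<s$, that step $r$ and the element $y=y_{r+1}$ together receive at least $1-1/e$ in expectation.

Fix all priorities except $\rho(y)$. Consider the first $r$ steps of an auxiliary run in which $y$ is deleted from $Q$. Let $p$ be the priority of its proposal at step $r$, with $p=1$ if there is none.

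At each of these steps, the real candidates include the auxiliary ones. This follows by induction, since an inclusion between two sets survives deleting the same element from both, and also survives deleting the minimum of each. So step $r$ receives at least $1-e^{p-1}$, whatever $\rho(y)$ is.

If $\rho(y)<p$, then $y$ is proposed in the first $r$ steps. Otherwise the two runs would make the same proposals through step $r$, although $y$ is a real candidate at step $r$ with priority below $p$. So $y$ receives at least $\int_0^pe^{u-1}\,du=e^{p-1}-1/e$ in expectation. The two bounds add up to $1-1/e$.
\end{proof}

\begin{lemma}[Prefixes]\label{lem:prefix}
Let $\sigma\in\Sigma$ and $P=K[n]_\sigma$. For every choice of priorities and every adversary,
\[
|D\cap P|\ge\tfrac12|K'\cap P|-o(n).
\]
For every oblivious adversary, $\E|D\cap P|\ge(1-1/e)|K'\cap P|-o(n)$.
\end{lemma}

\begin{proof}
Sum Lemma~\ref{lem:tile} over the tiles given by (T2). These tiles lie in $P$, and for them $\sum_Q(|Q\cap K'|-1)\ge|K'\cap P|-o(n)$.
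\end{proof}

Theorem~\ref{thm:rand} follows from Lemmas~\ref{lem:tiledvalid} and~\ref{lem:prefix}, using the tiling of Lemma~\ref{lem:tiling} below.

\subsection{Upper Bound}

We use the rapidly growing blocks of \cite{CLSWZ26}, and on each block the random triangular instance of \cite{KVV90}. A direct count replaces the appeal to the hardness of online matching.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Split $K$ into consecutive blocks, the $i$-th of size $2^{2^i}$, and let $m_i$ be the total size of the first $i$ blocks. Then $m_{i-1}=o(m_i)$. Enumerate the blocks in turn, each in an independent uniformly random order.

Let $B$ be the $i$-th block, $s=|B|$, and $T=\lceil(1-1/e)s\rceil<s$. At most $m_{i-1}$ replies are made before $B$ starts, and $s-T$ elements of $B$ have position greater than $T$ in its enumeration. Any other element of $D\cap B$ is the reply to the $r$-th announcement in $B$, for some $r<T$, and has position in $\{r+1,\dots,T\}$. Given the history up to that reply, each element of $B$ not yet announced by the adversary has a uniform position in $\{r+1,\dots,s\}$. Hence
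\[
\E|D\cap B|\le m_{i-1}+(s-T)+\sum_{r=1}^T\frac{T-r}{s-r}
=m_{i-1}+T+(s-T)\Bigl(1-\sum_{r=1}^T\frac1{s-r}\Bigr)\le m_{i-1}+T,
\]
because the last sum is at least $\ln\frac{s}{s-T}\ge1$. It follows that $\E|D\cap K[m_i]|\le(1-1/e+o(1))m_i$, where the expectation is over both the enumeration and the algorithm. By Fatou's lemma, the algorithm's lower density, averaged over the enumeration, is at most $1-1/e$. So some fixed enumeration gives at most $1-1/e$.
\end{proof}

\section{Language Generation under Multiple Orders}\label{sec:multi}

For finite $\Sigma$ and full enumeration, the following theorem gives the two multi-order results of \cite{CLSWZ26}.

\begin{theorem}[Lower Density under Countably Many Orders]\label{thm:multi}
Let $\Sigma$ be a finite or countable family of orders. For every $\cL$, there are a deterministic and a randomized algorithm that generate in the limit and satisfy the following for all $\sigma\in\Sigma$ simultaneously.
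\begin{itemize}
\item[(i)] The deterministic algorithm has lower density at least $1/2$ under $\sigma$ against every adversary.
\item[(ii)] The randomized algorithm has lower density at least $1-1/e$ under $\sigma$ against every oblivious adversary.
\end{itemize}
Under partial enumeration, the same bounds hold after multiplication by the lower density of $K'$ in $K$ under $\sigma$.
\end{theorem}

The constants are optimal, since the proofs of Fact~\ref{fact:upper} and Theorem~\ref{thm:upper} work for any one order. All that remains is to construct a tiling, which does not involve the game.

\subsection{Constructing a Tiling}

We list a sequence of prefixes of slowly increasing length. Each integer records the first listed prefix that contains it, and its membership in the next few. Prefixes much later in the list are so long that they can ignore the integer.

\begin{lemma}[Tiling Lemma]\label{lem:tiling}
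Every countable collection $\cL$ and every nonempty finite or countable family $\Sigma$ of orders have a tiling.
\end{lemma}

\begin{proof}
List the pairs $(L,\sigma)\in\cL\times\Sigma$ in an infinite sequence, repeating pairs if necessary. Give the $a$-th pair the indices $j\equiv2^{a-1}\pmod{2^a}$. Each $j\in\Z^+$ is then an index of exactly one listed pair $(L,\sigma)$, and we set
\[
n_j=\bigl\lceil2^{j^{3/4}}\bigr\rceil,\qquad P_j=L[n_j]_\sigma.
\]
An integer that lies in no language forms a tile by itself. Every other integer lies in some $P_j$, and we call the least such $j$ its \emph{birth}. Put two integers in the same tile if they have the same birth $b$ and belong to the same sets among
\[
L_i\quad(i\le\sqrt b)\qquad\text{and}\qquad P_j\quad(b<j\le b+\sqrt b).
\]
There are at most $4^{\sqrt b}$ tiles of birth $b$, and each is a subset of the finite set $P_b$. A tile that meets both $L_i$ and its complement has birth less than $i^2$. This proves (T1).

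We first check (T2) for the prefixes $P_j$. Let $x\in P_j$ have birth $b$, so $b\le j$. If $b>j-\sqrt j/2$, then $b\ge j/2$, hence $b\le j\le b+\sqrt b$, and the whole tile of $x$ lies in $P_j$. The number of tiles that arise in this way is at most $j\,4^{\sqrt j}=o(n_j)$. The remaining elements of $P_j$ number at most
\[
\sum_{b\le j-\sqrt j/2}n_b\ \le\ 2j\cdot2^{(j-\sqrt j/2)^{3/4}}\ \le\ 2j\cdot2^{-\frac38j^{1/4}}\,n_j\ =\ o(n_j),
\]
where the second inequality uses the concavity of $u\mapsto u^{3/4}$.

Finally, fix a listed pair $(L,\sigma)$. Its indices form an arithmetic progression, say with difference $d$. For large $n$, let $j$ be its largest index with $n_j\le n$. Then $P_j\subseteq L[n]_\sigma$ and $n<n_{j+d}=(1+o(1))n_j$. So the tiles found inside $P_j$ also establish (T2) for $L[n]_\sigma$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
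Run the tiled mirror algorithm on the tiling of Lemma~\ref{lem:tiling}, with all priorities equal for (i) and with random priorities for (ii). Lemma~\ref{lem:tiledvalid} gives validity. Dividing the bounds of Lemma~\ref{lem:prefix} by $n$ and letting $n\to\infty$ gives the densities.
\end{proof}

\end{document}
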